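\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\,$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Loss of Bifurcation under Asymmetric Perturbations\\[1ex]
and Autonomous Superlinear Equations\\[1ex] without Solutions}
\end{center}
\begin{center}
Claude\\
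Autonomous unpublished manuscript
\end{center}

\medskip
{\footnotesize
\noindent{\bf Abstract.} For every $n\geq3$ we construct a bounded domain $\Omega\subset\R^n$, smooth except at one boundary point, on which the Dirichlet problem $-\Delta u=\lambda u+\ve|u|$ has only a bounded set of eigenvalues $\lambda$, for each $\ve\ne0$. More precisely, the Fu\v{c}\'{\i}k spectrum of $\Omega$ contains no point $(a,b)$ with $b$ large and $b^{1-n/2}(\log b)^{2n+1}\leq a-b\leq(\theta-1)b$, where $\theta>1$ depends only on $n$. On no bounded domain can the exponent $1-n/2$ be lowered. As a consequence, an arbitrarily small asymmetry removes all large dynamic bifurcation values of the associated heat flow and makes the Conley index of the zero solution trivial.

As an application, we find a smooth superlinear subcritical function $g$, independent of $x$ and with $g(s)/|s|$ strictly increasing, such that all solutions of $-\Delta u=g(u)$ in $\Omega$ obey an a priori bound, and $-\Delta u=g(u)+\sigma$ has no solution when the constant $\sigma$ is large. The function $g$ grows too slowly to satisfy the Ambrosetti--Rabinowitz condition.

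\medskip
\noindent{\bf Keywords:} Global bifurcation, Fu\v{c}\'{\i}k spectrum, superlinear elliptic equation, Conley index.

\smallskip
\noindent{\bf 2020 MSC:} 35B32, 35J61, 35P30, 37B30.
}

\section{Introduction}

Global bifurcation theory follows the solutions born at an eigenvalue far into the nonlinear regime. Its model case is the Sturm--Liouville problem on an interval. There the number of zeros is constant along a branch, so every eigenvalue has an unbounded branch of its own (Rabinowitz \cite{Rab71}). This picture needs no symmetry. It survives when the nonlinearity has different slopes on the two sides of the origin (Berestycki \cite{Ber}), and superlinear problems have infinitely many solutions whether or not they are odd (Ehrmann \cite{Ehr}).

In higher dimensions the theorem of Rabinowitz requires odd multiplicity and allows a branch to return to another eigenvalue. Li and Wang \cite{LW} and Zhou and Li \cite{ZL} replaced the degree by the Conley index, and equilibria by compact invariant sets. For $u_t+Au=\lambda u+f(u)$ with differentiable $f$, every eigenvalue then emits an unbounded dynamic branch \cite[Theorem 5.3]{ZL}, because the index of the zero solution is a sphere whose dimension grows with $\lambda$. The same method gives global information on autonomous elliptic equations in bounded domains of $\R^n$, $n\geq3$ \cite[Theorem 6.1]{ZL}.

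This paper starts from the question behind these results. Is the infinite supply of bifurcations a robust property of the Dirichlet Laplacian, as it is on an interval, or does it depend on symmetry? Two classical problems put the question in concrete form.

The first is the asymmetric eigenvalue problem
\begin{equation}\label{e:1.1}
-\Delta u=au^+-bu^-\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pa\Omega,
\end{equation}
introduced by Fu\v{c}\'{\i}k \cite{Fuc} and Dancer \cite{Dan77}. The pairs $(a,b)$ for which it has a nontrivial solution form the \emph{Fu\v{c}\'{\i}k spectrum} $\sF(\Omega)$. On an interval, $\sF(\Omega)$ consists of global curves through the points $(\lambda_k,\lambda_k)$, and it meets every line $a-b=\text{const}$ and every ray in the open first quadrant in an unbounded set. In higher dimensions the first nontrivial curve is global (de Figueiredo and Gossez \cite{dFG}), and infinitely many curves are asymptotic to the lines $a=\lambda_1$ and $b=\lambda_1$ (Molle and Passaseo \cite{MP15}). The general constructions at higher eigenvalues reach only as far as the neighbouring spectral gaps allow; see Gallou\"et and Kavian \cite{GK} and Schechter \cite{Sch}. Dancer \cite{Dan02} showed that the structure can be more complicated than on an interval. These results do not decide whether the spectrum is unbounded along a given line or ray off the diagonal.

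The second is the superlinear problem
\begin{equation}\label{e:1.2}
-\Delta u=g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pa\Omega,
\end{equation}
with subcritical $g$. For odd $g$ it has an unbounded sequence of solutions, under the Ambrosetti--Rabinowitz condition \cite{AR} or when $g(s)/|s|$ is strictly increasing and $g'(0)=0$ (see Szulkin and Weth \cite{SW}). Without oddness, Wang \cite{Wang} found three nontrivial solutions, and Bahri and Lions \cite{BL} found infinitely many for certain perturbations of odd powers. Whether oddness can simply be dropped is a long-standing question; see Rabinowitz \cite{Rab86}, Struwe \cite{Str} and the account in \cite{MP21}. A recent preprint of Li and Li \cite{LL} announces an affirmative answer for smooth domains under the Ambrosetti--Rabinowitz condition. We make no use of it, and our example satisfies neither of these two hypotheses.

We show that on a suitable domain the one-dimensional picture fails for both problems. Our main result (Theorem \ref{t:main}) modifies any smooth bounded domain in $\R^n$, $n\geq3$, inside an arbitrarily small ball, so that \eqref{e:1.1} has only the zero solution whenever $b$ is large and
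\begin{equation}\label{e:1.3}
b^{1-n/2}(\log b)^{2n+1}\leq a-b\leq(\theta-1)b .
\end{equation}
Here $\theta>1$ depends only on $n$. Thus the curves through the high eigenvalues cannot cross a cusp that shrinks to the diagonal. The width of the cusp is optimal up to the logarithm (Theorem \ref{t:sharp}). For the heat flow with nonlinearity $\lambda u+\ve|u|$, the set of dynamic bifurcation values becomes bounded as soon as $\ve\ne0$ (Theorem \ref{t:dyn}). Finally, the single term $\ve|u|$ destroys all large solutions of a suitable odd superlinear equation (Theorem \ref{t:super}). The following is a particular case of these results.

\begin{proposition}\label{p:1.1}
For every $n\geq3$ there is a bounded domain $\Omega\subset\R^n$, whose boundary is $C^\infty$ except at one point, with the following properties.
\begin{enumerate}
\item[$(1)$] For every $\ve\ne0$, the set of $\lambda$ for which $-\Delta u=\lambda u+\ve|u|$ has a nonzero solution in $H^1_0(\Omega)$ is bounded.
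\item[$(2)$] There is $g\in C^\infty(\R)$ such that $g(0)=g'(0)=0$, $|g'(s)|\leq C\log(2+|s|)$, and $g(s)/|s|$ increases strictly from $-\infty$ to $+\infty$, for which the solutions of \eqref{e:1.2} form a compact set. Moreover, $-\Delta u=g(u)+\sigma$ has no solution in $H^1_0(\Omega)$ if the constant $\sigma$ is large.
\end{enumerate}
\end{proposition}

We know of no earlier domain with either property. Note that the equations are autonomous, so the obstruction has to come from the geometry.

The mechanism is as follows. A cube whose first eigenvalue lies between $b$ and $a$ admits only boundary data with a negative weighted sum. A slightly larger cube reverses signs. We sample the normal derivative of a solution at finitely many boundary points, and duplicate each sample exactly by a symmetric Y-shaped pipe. One copy goes to a cube of the first kind. The other goes through a reversing cube to a second cube of the first kind. The two constraints are incompatible unless all samples vanish, and unique continuation excludes this. Three cubes therefore remove a whole window of parameters, however many solutions it contained. The new cubes have resonances of their own at lower parameters, and the induction is arranged so that the earlier cubes remove those.

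Several ingredients are classical. Testing with the first eigenfunction to obtain nonexistence goes back to the Ambrosetti--Prodi problem \cite{AP} and to Kazdan and Warner \cite{KW}. Dancer \cite{Dan88} developed domain variation as a source of examples for semilinear equations. Hempel, Seco and Simon \cite{HSS} attached infinitely many small rooms to a domain to prescribe the essential spectrum of the Neumann Laplacian. The asymptotics of a small aperture belong to the theory in \cite{MNP}.

Section 2 collects the tools, and Section 3 studies cubes and pipes. Section 4 contains the construction of $\Omega$. Section 5 treats dynamic bifurcation and the sharpness of \eqref{e:1.3}, and Section 6 treats superlinear equations. The aperture lemma is proved in the Appendix.

\section{Preliminaries}

Throughout, $n\geq3$, $x=(x',x_n)$, $s^\pm=\max\{\pm s,0\}$ and $N_{a,b}(s)=as^+-bs^-$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\nu\|$ is the total variation of a measure $\nu$.

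\subsection{Basic notions and facts}

A bounded open set $X$ is \emph{regular} if all its boundary points are regular for the Dirichlet problem. By Wiener's criterion this is the case if every boundary point is the vertex of a truncated $(n-1)$-dimensional cone in the complement of $X$. Smooth domains, polyhedra, and the sets obtained below by gluing them along open discs are therefore regular.

A point $z\in\pa X$ is a \emph{wall point} if $X$ coincides near $z$ with one of the two half-spaces bounded by $\{x_n=z_n\}$. We write $\pa u(z)$ for the \emph{inward} normal derivative at a wall point.

We use unique continuation in the following form \cite[Theorem 17.2.6]{Hor}. If $v\in W^{2,2}_{\rm loc}$ satisfies $|\Delta v|\leq C|v|$ in a connected open set and vanishes on a nonempty open subset, then $v\equiv0$.

\subsection{Boundary value problems with measure data}

Let $X$ be regular and let $G_X$ be its Green operator. It is positive and compact on $L^1(X)$, with norm $\sup G_X1\leq C|X|^{2/n}$. Let $\Gamma$ be a compact set of wall points. The Poisson integral $\Pi_X\nu\in L^1(X)$ of a finite signed measure $\nu$ on $\Gamma$ is characterized by
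$$
\int_Xg\,\Pi_X\nu\,dx=\int_\Gamma\pa(G_Xg)\,d\nu,\qquad g\in L^\infty(X).
$$
Near $\Gamma$ the $C^{1,1/2}$ norm of $G_Xg$ is at most $C\|g\|_\infty$. Hence the Poisson kernel depends continuously on its pole in the $L^1$ norm, and $\Pi_X$ maps bounded weak$^*$ convergent sequences to norm convergent ones.

\begin{definition}
Let $a,b>0$ and let $\sigma\geq0$ be a constant. A function $u\in L^1(X)$ is a \emph{solution of the problem} $(X;a,b,\sigma,\nu)$ if
$$u=G_X\big(N_{a,b}(u)+\sigma\big)+\Pi_X\nu .$$
We call $\nu$ the \emph{datum}. The solution is \emph{trivial} if $u=0$, $\sigma=0$ and $\nu=0$.
\end{definition}

Equivalently, for every $\varphi\in G_X(L^\infty(X))$,
\begin{equation}\label{e:green}
\int_Xu\,(-\Delta\varphi)=\int_X\big(N_{a,b}(u)+\sigma\big)\varphi+\int_\Gamma\pa\varphi\,d\nu .
\end{equation}
In particular, $u=0$ and $\sigma=0$ imply $\nu=0$. Standard linear theory \cite{GT} gives two further facts.

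\begin{enumerate}
\item[(S1)] We have $u\in W^{2,p}_{\rm loc}(X)$ for all $p<\infty$, and $-\Delta u=N_{a,b}(u)+\sigma$. The function $u$ vanishes continuously on $\pa X\setminus{\rm supp}\,\nu$. Near a wall point outside ${\rm supp}\,\nu$ it is $W^{2,p}$ up to the boundary, with norm at most $C(\|u\|_1+\sigma+\|\nu\|)$. If $\nu=0$, then $u\in H^1_0(X)\cap L^\infty(X)$.
\item[(S2)] Let $X'\subset X$ be regular, and let $\pa X'\cap X$ lie in a compact set of wall points of $X'$. Suppose that near each point of ${\rm supp}\,\nu$ the set $X'$ either coincides with $X$ or is empty. Then $u|_{X'}$ solves the problem in $X'$ with datum $\nu|_{\pa X'}+u\,dS|_{\pa X'\cap X}$.
\end{enumerate}

\begin{lemma}\label{l:comp}
Let $u_k$ solve $(X;a_k,b_k,\sigma_k,\nu_k)$, where $(a_k,b_k)\to(a,b)$ and all $\nu_k$ are supported in $\Gamma$.
\begin{enumerate}
\item[$(1)$] If $\|u_k\|_1+\sigma_k+\|\nu_k\|$ is bounded, then along a subsequence $\sigma_k\to\sigma$, $\nu_k\to\nu$ weakly$^*$, and $u_k\to u$ in $L^1(X)$, where $u$ solves $(X;a,b,\sigma,\nu)$. Moreover $\pa u_k\to\pa u$ uniformly near each wall point that stays away from the supports of the $\nu_k$.
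\item[$(2)$] If $(a,b)\notin\sF(X)$, then $\|u_k\|_1\leq C(\sigma_k+\|\nu_k\|)$ for large $k$.
\end{enumerate}
\end{lemma}

\pf Assertion (1) follows from the compactness of $G_X$, the continuity of $\Pi_X$ and (S1). If (2) fails, divide by $\|u_k\|_1$ along a subsequence. By (1) the limit is a nonzero solution of $(X;a,b,0,0)$, which is impossible. \eop

\subsection{Small apertures}

Let $B=B(0,2R)$, and let $B^\pm$ be its upper and lower halves. Put $H_r=\{x_n=0,\ |x'|<r\}$ and $W_r=\{x_n=0\}\setminus H_r$. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:hole}
There is $\gamma=\gamma(n)>0$ with the following property. Let $r_k\to0$. Let $u_k\in C(B)\cap W^{2,2}_{\rm loc}(B\setminus W_{r_k})$ vanish on $W_{r_k}$ and satisfy
$$|\Delta u_k|\leq C_0(|u_k|+1)\ \text{ in }B\setminus W_{r_k},\qquad\|u_k\|_{L^1(B)}\leq C_0 .$$
Put $\omega_k=u_k\,dS|_{H_{r_k}}$. Then $\|\omega_k\|\leq C(n,R,C_0)\,r_k^n$ for large $k$. If moreover $u_k\to u$ in $L^1(B)$, then the restrictions of $u$ to $B^\pm$ have inward normal derivatives $\beta^\pm$ at $0$, and
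$$r_k^{-n}\omega_k\to\gamma(\beta^++\beta^-)\,\delta_0\quad\text{weakly}^*.$$
\end{lemma}

\subsection{Conley index}\label{s:conley}

The following facts are needed only in Section 5; see \cite{Ryb} and \cite[Section 2]{ZL}. Let $X$ be a bounded open set and $g$ a globally Lipschitz function. The equation $u_t-\Delta u=g(u)$ generates an asymptotically compact gradient semiflow $\Phi$ on $H^1_0(X)$. Hence every nonempty compact invariant set contains an equilibrium, and it contains a nonzero one unless it equals $\{0\}$.

The Conley index $h$ is constant along a continuous family of such semiflows with a common isolating neighbourhood. The empty set has the trivial index $\overline0$. If $g(s)=\lambda s$ and $\lambda_k(X)<\lambda<\lambda_{k+1}(X)$, then $h(\Phi,0)=\Sigma^k$, the homotopy type of the pointed $k$-sphere.

\section{Cubes and Pipes}

In this section $Q$ is an open cube with sides parallel to the axes, $\mu=\lambda_1(Q)$, and $\psi>0$ is a first eigenfunction. Taking $\varphi=\psi$ in \eqref{e:green}, we see that every solution of $(Q;a,b,\sigma,\nu)$ satisfies
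\begin{equation}\label{e:id}
\int_Q\big[(a-\mu)u^++(\mu-b)u^-+\sigma\big]\psi=-\int\pa\psi\,d\nu .
\end{equation}

\begin{lemma}\label{l:res}
Let $a\geq b>0$, and suppose that $b<\mu$ or $a<\lambda_2(Q)$. If $u\ne0$ solves $(Q;a,b,0,0)$, then $u$ is a positive multiple of $\psi$ and $a=\mu$, or a negative multiple of $\psi$ and $b=\mu$.
\end{lemma}

\pf We have $\|\nabla u^+\|_2^2=a\|u^+\|_2^2$ and $\|\nabla u^-\|_2^2=b\|u^-\|_2^2$. If $u$ changed sign, this would give $b\geq\mu$ and, by the min-max principle, $a\geq\lambda_2(Q)$. So $u$ is an eigenfunction of one sign. \eop

The next lemma describes a cube whose first eigenvalue lies between the two slopes.

\begin{lemma}\label{l:test}
$(1)$ If $b<\mu<a$ and $(Q;a,b,\sigma,\nu)$ has a solution, then $\sigma\leq C(Q)\|\nu\|$, and $\nu$ is not a nonzero positive measure.

$(2)$ Let $\cK$ be a compact subset of $\{0<b<\mu<a\}$, and let $q_1,\dots,q_I$ be distinct interior points of the top face of $Q$. There is $c_*>0$ such that, if the points $\tilde q_i$ of that face are close enough to the $q_i$, $(a,b)\in\cK$, $\alpha\in\R^I$, and the problem with $\sigma=0$ and
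$$\nu=\sum_i\frac{\alpha_i}{\pa\psi(\tilde q_i)}\,\delta_{\tilde q_i}$$
has a solution, then $\sum_i\alpha_i\leq-c_*|\alpha|$.
\end{lemma}

\pf Assertion (1) is immediate from \eqref{e:id}. In (2), the same identity gives
$$\sum_i\alpha_i\leq-c\int_Q|u|\psi$$
with $c>0$ depending only on $\cK$. Let $t$ be the distance to the top face, and put $\varphi_i=t\chi(t)\zeta_i(x')$. Here $\chi$ is a cutoff equal to $1$ near $t=0$ and vanishing beyond half the height of $Q$. The $\zeta_i$ are cutoffs with disjoint supports inside the face, equal to $1$ near $q_i$. Then $|\varphi_i|+|\Delta\varphi_i|\leq C\psi$. Using $\varphi_i$ in \eqref{e:green} we get $|\alpha_i|\leq C\int_Q|u|\psi$, and the assertion follows. \eop

Just above its first eigenvalue, a cube reverses signs. Let $y$ and $y^*$ be the centres of the top and bottom faces of $Q$.

\begin{lemma}\label{l:flip}
There are constants $1<\theta<\Theta<2$, depending only on $n$, such that $\theta\Theta\mu<\lambda_2(Q)$ and the following holds. If $a,b\in[\Theta\mu/\theta,\,\theta\Theta\mu]$ and $s\ne0$, then every solution of $(Q;a,b,0,s\delta_y)$ satisfies $s\,\pa u(y^*)<0$. The same is true with $y$ and $y^*$ interchanged.
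\end{lemma}

\pf By scaling, symmetry and homogeneity it suffices to treat one cube, the datum at $y$, and $s=\pm1$. For $\mu<\lambda<\lambda_2(Q)$ the linear problem $(Q;\lambda,\lambda,0,\delta_y)$ has a unique solution $u_\lambda$. By \eqref{e:id},
$$\int_Qu_\lambda\psi=-\frac{\pa\psi(y)}{\lambda-\mu}\to-\infty\qquad\text{as }\lambda\downarrow\mu .$$
By Lemma \ref{l:comp}(1), $u_\lambda/\|u_\lambda\|_1$ tends to $-\psi/\|\psi\|_1$, together with its normal derivative at $y^*$. So we can fix $\Theta\in(1,2)$ with $\Theta\mu<\lambda_2(Q)$ and $\pa u_{\Theta\mu}(y^*)<0$. As $(a,b)\to(\Theta\mu,\Theta\mu)$, Lemma \ref{l:comp} shows that the solutions with datum $\pm\delta_y$ converge to $\pm u_{\Theta\mu}$, again with their normal derivatives at $y^*$. Hence any $\theta$ close enough to $1$ works. \eop

These constants $\theta$ and $\Theta$ are fixed from now on. Sets of small volume preserve signs.

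\begin{lemma}\label{l:pipe}
Let $X$ be regular and connected, with $\max\{a,b\}\sup G_X1<1$. Then $(a,b)\notin\sF(X)$. For each wall point $z$ and each $s\in\R$, the problem $(X;a,b,0,s\delta_z)$ has exactly one solution $u$. If $s\ne0$, then $s\,\pa u(\tilde z)>0$ at every wall point $\tilde z\ne z$.
\end{lemma}

\pf The map $u\mapsto G_XN_{a,b}(u)+\Pi_X\nu$ is a contraction of $L^1(X)$. If $s>0$, iteration from $0$ gives $u\geq s\Pi_X\delta_z>0$, and Hopf's lemma applies. The case $s<0$ is the same. \eop

\section{A Domain without Large Asymmetric Eigenvalues}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $\Omega_0\subset\R^n$, $n\geq3$, be a smooth bounded domain, and let $B_0$ be an open ball that meets $\pa\Omega_0$. There exist a bounded domain $\Omega$ and a number $b_0$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\Omega\setminus B_0=\Omega_0\setminus B_0$, and $\pa\Omega$ is $C^\infty$ except at one point.
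\item[$(2)$] Let $(a,b)$ belong to
$$\cR=\big\{(a,b):\ b\geq b_0,\ \ b^{1-n/2}(\log b)^{2n+1}\leq a-b\leq(\theta-1)b\big\}.$$
If $\sigma\geq0$ and $u\in H^1_0(\Omega)$ solves $-\Delta u=au^+-bu^-+\sigma$, then $u=0$ and $\sigma=0$. In particular $\cR\cap\sF(\Omega)=\emptyset$.
\end{enumerate}
\end{theorem}

Replacing $u$ by $-u$ interchanges $a$ and $b$, so the mirror image of $\cR$ misses $\sF(\Omega)$ as well. Since $n\geq3$, the set $\cR$ contains all but a bounded part of each line $a-b=2\ve>0$, and of each ray $a=\kappa b>0$ with $1<\kappa\leq\theta$. This gives Proposition \ref{p:1.1}(1).

The rest of the section is the proof. After a smooth modification of $\Omega_0$ inside $B_0$ and a rigid motion, we have a smooth bounded domain $D_*$ that coincides with $\{x_n>0\}$ in a ball $B_*\subset B_0$ centred at the origin.

\subsection{Placement of the cubes}

For $m\geq2$ put
$$\mu_m=m^{2/n}(\log m)^4,\qquad\ell_m=\pi\sqrt{n/\mu_m},$$
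so that a cube of side $\ell_m$ has first eigenvalue $\mu_m$. Given $m$, a point $p=(p',-d)$ with $d>0$, and $0<\delta\leq\ell_m/100$, write $\ell=\ell_m$ and define the following sets.
\begin{itemize}
\item The \emph{patch} is $\Gamma_m=\{(x',0):|x'-p'|\leq\delta\}$.
\item The cube $Q_1$ has side $\ell$, and its top face is centred at $(p'+2\ell e_1,-d-\ell)$.
\item The cube $Q_2$ has side $\sqrt\Theta\,\ell$, and its top face is centred at $y=(p'-2\ell e_1,-d-\ell)$.
\item The cube $Q_3$ has side $\ell_{m+1}$, and its top face is centred at the centre $y^*$ of the bottom face of $Q_2$.
\item The \emph{shaft} is $\{|x'-p'|_\infty\leq3\delta,\ -d\leq x_n\leq0\}$.
\item The \emph{slab} is $\{|x_1-p_1|\leq3\ell,\ |x_j-p_j|\leq3\delta\ (1<j<n),\ -d-\ell\leq x_n\leq-d\}$.
\end{itemize}
Let $T_m$ be the union of the shaft, the slab and the three closed cubes. The first eigenvalues of the cubes are
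$$\lambda_1(Q_1)=\mu_m,\qquad\lambda_1(Q_2)=\mu_m/\Theta,\qquad\lambda_1(Q_3)=\mu_{m+1}.$$

\begin{lemma}\label{l:pack}
One can choose $p$ and $\delta$ for each large $m$ so that the sets $T_m$ are pairwise disjoint, do not contain the origin, and satisfy $\sup_{x\in T_m}|x|\to0$.
\end{lemma}

\pf Put $L_k=\ell_{2^k}$ and $J_k=\lceil2^{k/n}\rceil$. Then $J_kL_k\leq Ck^{-2}$, so $s_k=\sum_{i>k}20J_iL_i$ is finite and tends to $0$. Label the integers $m\in[2^k,2^{k+1})$ by distinct vectors $j\in\{1,\dots,J_k\}^n$, and take
$$\delta=\frac{L_{k+1}}{100J_k},\qquad p=s_ke_1+10L_k(j_1,\dots,j_{n-1},-j_n)+10\delta j_ne_2 .$$
These sets $T_m$ lie in $\{s_k<x_1<s_{k-1}\}$, within distance $CJ_kL_k$ of $s_ke_1$. Each extends horizontally by at most $3L_k$ from $p'$ in every coordinate. So two of them are disjoint if their labels differ in one of $j_1,\dots,j_{n-1}$.

Suppose the labels differ only in $j_n$. The slab and the cubes of each set lie at heights in $[-d-4L_k,-d]$, and these two intervals are disjoint. The shaft of one set misses the shaft and the slab of the other, because the values of $p_2$ differ by at least $10\delta$. It misses the cubes of the other, because those lie in $\{|x_1-p_1|\geq100\delta\}$. \eop

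Fix $m_0\geq4$ so large that $T_m\subset B_*$ and $\mu_{m+2}\leq\theta\mu_{m-2}$ for all $m\geq m_0$.

\subsection{The induction hypothesis}

Define the compact sets
$$\cR_m=\{(a,b):\ \mu_{m-2}\leq b\leq\mu_{m-1},\ \ \mu_{m+2}\leq a\leq\theta b\},\qquad\cP_m=\bigcup_{m_0\leq j\leq m}\cR_j,$$
with $\cP_{m_0-1}=\emptyset$. On $\cP_m$ we have $b<\mu_m$ and $b<a\leq\theta\mu_m$. Moreover,
\begin{equation}\label{e:range}
(a,b)\in\cP_m,\ \ a\geq\mu_m\quad\Longrightarrow\quad a,b\in[\mu_m/\theta,\,\theta\mu_m].
\end{equation}
The interval on the right is the range in which Lemma \ref{l:flip} applies to $Q_2$.

\begin{lemma}\label{l:events}
Let $(a,b)\in\cP_m$. Then $(a,b)$ belongs to $\sF(Q_j)$ for at most one of the three cubes in $T_m$, and for none if $(a,b)\in\cR_m$. If $(a,b)\in\sF(Q_j)$, then $\mu_m\leq\Theta a$, and the corresponding solutions are multiples of the first eigenfunction.
\end{lemma}

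\pf We have $b<\lambda_1(Q_1)<\lambda_1(Q_3)$ and $a\leq\theta\Theta\lambda_1(Q_2)<\lambda_2(Q_2)$. So Lemma \ref{l:res} applies to all three cubes. For $Q_1$ it requires $a=\mu_m$, and for $Q_3$ it requires $a=\mu_{m+1}$. For $Q_2$ it requires $a=\mu_m/\Theta$ or $b=\mu_m/\Theta$, and then $\mu_m/\Theta\leq a\leq\theta\mu_m/\Theta<\mu_m$. These possibilities exclude each other, and none occurs if $a\geq\mu_{m+2}$. \eop

Cubes that are attached later will act on the present domain through their patches. We include this action in the induction hypothesis. Let $\cM_m(a)$ be the set of finite sums
$$\nu=\sum_{j>m,\ \mu_j\leq\Theta a}\nu_j,$$
where each $\nu_j$ is a measure on $\Gamma_j$ that is either nonnegative or nonpositive. For bounded $a$ only finitely many disjoint compact patches occur. Hence
\begin{equation}\label{e:closed}
\begin{gathered}
\text{if $a_k\to a$, $\nu_k\in\cM_m(a_k)$ and $\nu_k\to\nu$ weakly$^*$,}\\
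\text{then $\nu\in\cM_m(a)$ and $\|\nu_k\|\to\|\nu\|$.}
\end{gathered}
\end{equation}
Consider regular domains $X$ with $D_*\subset X\subset D_*\cup T_{m_0}\cup\dots\cup T_m$. For such a domain the compact set $\Gamma^m=\{0\}\cup\bigcup_{j>m}\Gamma_j$ consists of wall points. The hypothesis on $X$ is:

\begin{enumerate}
\item[$({\rm H}_m)$] If $(a,b)\in\cP_m$, $\sigma\geq0$ and $\nu\in\cM_m(a)$, then every solution of $(X;a,b,\sigma,\nu)$ is trivial.
\end{enumerate}

The domain $D_{m_0-1}=D_*$ satisfies $({\rm H}_{m_0-1})$ vacuously.

\begin{proposition}\label{p:step}
Let $m\geq m_0$, and let $D=D_{m-1}$ be a smooth domain satisfying $({\rm H}_{m-1})$. Then there is a smooth domain $D_m$ satisfying $({\rm H}_m)$ such that $D\subset D_m\subset D\cup T_m$. The set $D_m\cap\pa D$ lies in $\Gamma_m$, and its area can be made as small as we wish.
\end{proposition}

\subsection{Proof of Proposition \ref{p:step}}

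\noindent{\bf Step 1. The sampling points.}
Let $\mathcal S$ be the set of all $(a,b,\nu,v)$ such that $(a,b)\in\cR_m$, $\nu\in\cM_m(a)$, $v$ solves $(D;a,b,0,\nu)$, and $\|v\|_1+\|\nu\|=1$. By Lemma \ref{l:comp} and \eqref{e:closed}, $\mathcal S$ is compact, and $\pa v|_{\Gamma_m}\in C(\Gamma_m)$ is continuous on it.

For no element of $\mathcal S$ does $\pa v$ vanish identically on $\Gamma_m$. Otherwise the extension of $v$ by zero across the interior of $\Gamma_m$ would satisfy $|\Delta v|\leq a|v|$. Unique continuation would give $v=0$, and then $\nu=0$.

Since $n-1\geq2$, the interior of $\Gamma_m$ has a countable dense subset of points $z$ for which the vectors $z'-y'$ have pairwise different directions. By compactness we can select finitely many of them, $z_1,\dots,z_I$ with $I\geq1$, such that
\begin{equation}\label{e:sample}
\big(\pa v(z_1),\dots,\pa v(z_I)\big)\ne0\qquad\text{for all }(a,b,\nu,v)\in\mathcal S .
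\end{equation}

\medskip
\noindent{\bf Step 2. The points on the cubes.}
For small $\eta>0$ put
$$y_i=\big(y'+\eta(z_i'-y'),\,-d-\ell\big),\qquad\tilde y_i=\big(2z_i'-y_i',\,-d-\ell\big).$$
As $\eta\to0$, all the $y_i$ tend to $y$, while the $\tilde y_i$ tend to \emph{distinct} interior points of the top face of $Q_1$. Let $\psi_1>0$ be a first eigenfunction of $Q_1$. By Lemma \ref{l:test}(2) there is $c_*>0$, independent of small $\eta$, for which (a) below holds. With this $c_*$, we fix $\eta$ so small that (b) and (c) hold as well.
\begin{enumerate}
\item[(a)] If $(a,b)\in\cR_m$ and the problem in $Q_1$ with $\sigma=0$ and datum $\sum_i\alpha_i\delta_{\tilde y_i}/\pa\psi_1(\tilde y_i)$ has a solution, then $\sum_i\alpha_i\leq-c_*|\alpha|$.
\item[(b)] If $a,b\in[\mu_m/\theta,\theta\mu_m]$, $\alpha\ne0$ and $\sum_i\alpha_i\leq-c_*|\alpha|$, then every solution $v$ of $(Q_2;a,b,0,\sum_i\alpha_i\delta_{y_i})$ has $\pa v(y^*)>0$.
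\item[(c)] If $a,b\in[\mu_m/\theta,\theta\mu_m]$ and $s>0$, then every solution $v$ of $(Q_2;a,b,0,s\delta_{y^*})$ has $\pa v(y_i)<0$ for all $i$.
\end{enumerate}
To see that this is possible, normalize $|\alpha|=1$ and $s=1$. The parameters in (b) and (c) lie strictly between $\lambda_1(Q_2)$ and $\lambda_2(Q_2)$, so they are outside $\sF(Q_2)$. If (b) failed along a sequence $\eta\to0$, Lemma \ref{l:comp} would give a solution with datum $s\delta_y$, where $s\leq-c_*$, and with $\pa v(y^*)\leq0$. If (c) failed, it would give a solution with datum $\delta_{y^*}$ and $\pa v(y)\geq0$. Both contradict Lemma \ref{l:flip}.

\medskip
\noindent{\bf Step 3. The pipes and the apertures.}
Put $\phi(x_n)=(-d-x_n)^+/\ell$. For $w>0$ define
$$Y_i=\bigcup_\pm\Big\{x:\ -d-\ell<x_n<0,\ \ \big|x'-z_i'\pm\phi(x_n)(y_i'-z_i')\big|_\infty<w\Big\}.$$
This polyhedral \emph{pipe} descends vertically from $z_i$ and then splits into two arms, which end at $y_i$ and $\tilde y_i$. The reflection $(x',x_n)\mapsto(2z_i'-x',x_n)$ maps $Y_i$ onto itself, fixes $z_i$, and interchanges $y_i$ and $\tilde y_i$.

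The centre lines of $Y_i$ project into the open ray $\{y'+t(z_i'-y'):t>0\}$. These rays are pairwise disjoint. So we can fix $w$ so small that the $Y_i$ have disjoint closures, lie in the union of the shaft and the slab, and satisfy the hypothesis of Lemma \ref{l:pipe} for all $(a,b)\in\cP_m$.

We call the disjoint sets $D$, $Y_1,\dots,Y_I$, $Q_1$, $Q_2$, $Q_3$ the \emph{rooms}. They are joined at the following \emph{doors}:
$$z_i\text{ joins }D\text{ and }Y_i;\qquad\tilde y_i\text{ joins }Y_i\text{ and }Q_1;\qquad y_i\text{ joins }Y_i\text{ and }Q_2;\qquad y^*\text{ joins }Q_2\text{ and }Q_3 .$$
Each door is a wall point of both its rooms, which we call \emph{neighbours}. Define $\rho_z>0$ by
\begin{equation}\label{e:rho}
\gamma\rho_z^n=1/\pa\psi_1(\tilde y_i)\ \text{ if }z=\tilde y_i,\qquad\gamma\rho_z^n=1\ \text{ at all other doors}.
\end{equation}
For small $r>0$ let $D'_r$ be the union of the rooms and of the open horizontal discs of radius $\rho_zr$ centred at the doors. It is a regular domain, and $D\subset D_r'\subset D\cup T_m$.

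\medskip
\noindent{\bf Step 4. The domain $D'_r$ satisfies $({\rm H}_m)$ for all small $r$.}
Suppose not. Then along a sequence $r\to0$ there are nontrivial solutions $u$ of $(D'_r;a,b,\sigma,\nu)$ with $(a,b)\in\cP_m$ and $\nu\in\cM_m(a)$. We suppress the dependence on $r$ and pass to subsequences freely. Let $(a,b)\to(\bar a,\bar b)\in\cP_m$, and put $\xi=r^n$. Constants $C$ do not depend on $r$.

Define the amplitudes
$$A_D=\|u\|_{L^1(D)}+\|\nu\|+\sigma,\qquad A_X=\|u\|_{L^1(X)}\ \text{ for the other rooms }X,$$
and write $A_Y=\sum_iA_{Y_i}$ and $A_j=A_{Q_j}$. They do not all vanish. By (S2), $u$ solves a problem in each room. Its datum is the sum of the measures $\omega_z=u\,dS$ on the discs at the doors of that room, together with $\nu$ in the case of $D$. If $z$ joins $X$ and $X'$, Lemma \ref{l:hole} applied to $u/(A_X+A_{X'}+\sigma)$ gives
\begin{equation}\label{e:omega}
\|\omega_z\|\leq C\xi(A_X+A_{X'}+\sigma).
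\end{equation}
Call a pipe or cube $X$ \emph{resonant} if $(\bar a,\bar b)\in\sF(X)$. No pipe is resonant. By Lemma \ref{l:comp}(2) and \eqref{e:omega},
\begin{equation}\label{e:nonres}
A_X\leq C\sigma+C\xi\sum_{X'\text{ neighbour of }X}A_{X'}\qquad\text{if $X$ is not resonant}.
\end{equation}

We shall pass to the limit by the following rule. Suppose that integers $e(X)\geq0$ are assigned to the rooms, differ by at most $1$ between neighbours, and satisfy
\begin{equation}\label{e:orders}
A_X\leq C\xi^{e(X)},\qquad\sigma\leq C\xi^{e^*},\qquad\text{where }e^*=\max_Xe(X).
\end{equation}
By \eqref{e:omega} and Lemma \ref{l:comp}, $\xi^{-e(X)}u|_X$ converges to a solution $v_X$ of a problem in $X$ with parameters $(\bar a,\bar b)$. Its constant term is nonnegative, and it is zero if $e(X)<e^*$. Its datum is
\begin{equation}\label{e:rule}
\sum\gamma\rho_z^n\,\pa v_{X'}(z)\,\delta_z,\quad\text{summed over the doors $z$ to neighbours $X'$ with }e(X')=e(X)-1 .
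\end{equation}
For $X=D$ we must add $\bar\nu=\lim\xi^{-e(D)}\nu\in\cM_m(\bar a)$. Indeed, a door to a neighbour with $e(X')\geq e(X)$ contributes nothing, by \eqref{e:omega}. At a door with $e(X')=e(X)-1$, apply Lemma \ref{l:hole} to $\xi^{-e(X')}u$, which tends to $v_{X'}$ on one side and to $0$ on the other.

Since $\cP_m=\cR_m\cup\cP_{m-1}$, there are two cases.

\smallskip
\emph{Case 1: $(\bar a,\bar b)\in\cR_m$.} By Lemma \ref{l:events} no cube is resonant. For small $r$ we have $b<\lambda_1(Q_3)<a$. So Lemma \ref{l:test}(1) and \eqref{e:omega} give $\sigma\leq C\xi(A_2+A_3)$. We now apply \eqref{e:nonres} to $Q_3$, $Q_2$, $Q_1$ and the pipes, in this order, and absorb small terms:
$$\sigma+A_3\leq C\xi A_2,\qquad A_2\leq C\xi A_Y,\qquad A_1\leq C\xi A_Y,\qquad A_Y\leq C\xi A_D .$$
Hence $A_D>0$, and we normalize $A_D=1$. Then \eqref{e:orders} holds with
$$e(D)=0,\qquad e(Y_i)=1,\qquad e(Q_1)=e(Q_2)=2,\qquad e(Q_3)=3 .$$
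By \eqref{e:closed}, $(\bar a,\bar b,\bar\nu,v_D)\in\mathcal S$.

The limit $v_{Y_i}$ has datum $\pa v_D(z_i)\delta_{z_i}$. By the uniqueness in Lemma \ref{l:pipe} it is invariant under the reflection of $Y_i$. Therefore
$$\alpha_i:=\pa v_{Y_i}(y_i)=\pa v_{Y_i}(\tilde y_i).$$
By \eqref{e:sample} and Lemma \ref{l:pipe}, $\alpha\ne0$.

By \eqref{e:rho} and \eqref{e:rule}, the datum of $v_{Q_1}$ is $\sum_i\alpha_i\delta_{\tilde y_i}/\pa\psi_1(\tilde y_i)$. So (a) gives $\sum_i\alpha_i\leq-c_*|\alpha|$. The datum of $v_{Q_2}$ is $\sum_i\alpha_i\delta_{y_i}$. So \eqref{e:range} and (b) give $\pa v_{Q_2}(y^*)>0$. Thus the datum of $v_{Q_3}$ is a nonzero positive measure. Since $\bar b<\lambda_1(Q_3)<\bar a$, this contradicts Lemma \ref{l:test}(1).

\smallskip
\emph{Case 2: $(\bar a,\bar b)\in\cP_{m-1}$.} We first claim that $A_D\leq C\sum_i\|\omega_{z_i}\|$. Otherwise, dividing by $A_D$ and using Lemma \ref{l:comp} and \eqref{e:closed}, we obtain a nontrivial solution in $D$ with datum in $\cM_m(\bar a)\subset\cM_{m-1}(\bar a)$. This is excluded by $({\rm H}_{m-1})$. By the claim, \eqref{e:omega} and \eqref{e:nonres},
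$$\sigma\leq A_D\leq C\xi A_Y,\qquad A_Y\leq C\xi(A_1+A_2).$$
Consequently each cube that is not resonant satisfies its own inequality in the list
$$A_1\leq C\xi A_Y,\qquad A_2\leq C\xi(A_Y+A_3),\qquad A_3\leq C\xi(A_Y+A_2).$$
If all three held, every amplitude would vanish for small $r$. So by Lemma \ref{l:events} exactly one cube $Q$ is resonant, and $\mu_m\leq\Theta\bar a$. The remaining inequalities show that $A_Q>0$. After the normalization $A_Q=1$, they give \eqref{e:orders} with the following integers.
$$
\begin{array}{c|ccccc}
\text{resonant cube}&e(Q_1)&e(Q_2)&e(Q_3)&e(Y_i)&e(D)\\\hline
Q_1&0&2&2&1&2\\
Q_2&2&0&1&1&2\\
Q_3&3&1&0&2&3
\end{array}
$$
In each row, $v_Q$ is a nonzero multiple of the first eigenfunction of $Q$.

If $Q=Q_1$, the datum of each $v_{Y_i}$ is a nonzero point mass at $\tilde y_i$, with a sign independent of $i$. If $Q=Q_2$, the same holds with $y_i$ in place of $\tilde y_i$. If $Q=Q_3$, then $\bar a=\mu_{m+1}$ and $v_{Q_3}>0$, so $v_{Q_2}$ has datum $s\delta_{y^*}$ with $s>0$. By \eqref{e:range} and (c), the datum of each $v_{Y_i}$ is then a negative point mass at $y_i$.

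In all three cases Lemma \ref{l:pipe} shows that the numbers $\pa v_{Y_i}(z_i)$ are nonzero and have a common sign. The datum of $v_D$ is
$$\bar\nu+\sum_i\pa v_{Y_i}(z_i)\,\delta_{z_i}.$$
It is nonzero, and it belongs to $\cM_{m-1}(\bar a)$ because $\mu_m\leq\Theta\bar a$. This contradicts $({\rm H}_{m-1})$ and completes Step 4.

\medskip
\noindent{\bf Step 5. Smoothing.}
Fix $r$ so small that $D'=D'_r$ satisfies $({\rm H}_m)$ and the discs at the points $z_i$ lie in $\Gamma_m$ and have the required small area. Let $U=G_{D'}1$.

Given $\kappa>0$, choose a compact connected set $K\subset D'$ that meets $D$ and contains $\{U\geq\kappa\}$. Choose $0\leq\zeta\in C_c^\infty(D')$ positive on $K$. Let $\phi_0\in C^\infty(\R^n)$ be positive in $D$ and negative outside $\overline D$, with $\nabla\phi_0\ne0$ on $\pa D$. Let $t>0$ be a large regular value of $-\phi_0/\zeta$ on $\{\zeta>0\}$. Since $\nabla\zeta=0$ wherever $\zeta=0$, zero is a regular value of $\phi_0+t\zeta$. So the component $D^\kappa$ of $\{\phi_0+t\zeta>0\}$ containing $D$ is a smooth domain, and $D\cup K\subset D^\kappa\subset D'$.

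Extend functions on $D^\kappa$ by zero. By the maximum principle, $0\leq U-G_{D^\kappa}1\leq\kappa$. This difference is harmonic in a fixed one-sided neighbourhood of $\Gamma^m$ and vanishes on the flat boundary there. So its normal derivative on $\Gamma^m$ is at most $C\kappa$. The Green and Poisson kernels of $D^\kappa$ lie below those of $D'$. It follows that
$$\|G_{D'}g-G_{D^\kappa}g\|_1\leq\kappa\|g\|_1,\qquad\|\Pi_{D'}\nu-\Pi_{D^\kappa}\nu\|_1\leq C\kappa\|\nu\|$$
for $g\in L^1(D^\kappa)$ and measures $\nu$ on $\Gamma^m$.

Suppose $({\rm H}_m)$ failed for $D^\kappa$ along a sequence $\kappa\to0$. Normalize the solutions by $\|u\|_1+\sigma+\|\nu\|=1$. By the last display, the compactness of $G_{D'}$ and \eqref{e:closed}, a subsequence converges to a nontrivial solution in $D'$. This contradicts Step 4. So we may take $D_m=D^\kappa$ with $\kappa$ small. \eop

\subsection{Proof of Theorem \ref{t:main}}

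Suppose $D_m$ satisfies $({\rm H}_m)$. Then there is $K_m\geq1$ such that
\begin{equation}\label{e:Km}
\|u\|_{L^1(D_m)}+\sigma\leq K_m\|\omega\|
\end{equation}
for every solution of $(D_m;a,b,\sigma,\omega)$ with $(a,b)\in\cP_m$ and $\omega$ an \emph{arbitrary} measure on $\Gamma^m$. Otherwise normalization and Lemma \ref{l:comp}(1) would give a nontrivial solution with zero datum.

We apply Proposition \ref{p:step} for $m=m_0,m_0+1,\dots$, and require that
\begin{equation}\label{e:area}
{\rm area}\,(D_j\cap\pa D_{j-1})\leq2^{-j}/K_m\qquad\text{for all }m_0\leq m<j .
\end{equation}
Let $\Omega=\bigcup_mD_m$. It is a bounded domain. Near every point other than the origin it coincides with $D_m$ for large $m$, by Lemma \ref{l:pack}. This proves assertion (1).

Since $\mu_m^{n/2}=m(\log m)^{2n}$, we have
$$\mu_{m+2}-\mu_{m-2}\leq C\mu_m/m\leq C\mu_m^{1-n/2}(\log\mu_m)^{2n}.$$
Hence $\cR\subset\bigcup_m\cR_m$ if $b_0$ is large.

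Let $(a,b)$, $\sigma$ and $u$ be as in assertion (2). Then $u$ is bounded, and $(a,b)\in\cP_m$ for all large $m$. Put $\omega=u\,dS|_{\Omega\cap\pa D_m}$. The function
$$u-G_{D_m}\big(N_{a,b}(u)+\sigma\big)-\Pi_{D_m}\omega$$
is bounded and harmonic in $D_m$, and tends to zero at every boundary point except possibly the origin. So it vanishes, that is, $u$ solves $(D_m;a,b,\sigma,\omega)$. Now $\Omega\cap\pa D_m\subset\bigcup_{j>m}(D_j\cap\pa D_{j-1})$. By \eqref{e:Km} and \eqref{e:area},
$$\|u\|_{L^1(D_m)}+\sigma\leq2^{-m}\|u\|_\infty .$$
Letting $m\to\infty$ we obtain $u=0$ and $\sigma=0$. \eop

\section{Dynamic Bifurcation of Evolution Equations}

Let $\Phi_\lambda$ be the semiflow on $H^1_0(\Omega)$ generated by
\begin{equation}\label{e:heat}
u_t-\Delta u=\lambda u+\ve|u|+g(u),
\end{equation}
where $g$ is globally Lipschitz and $g(s)=o(s)$ as $s\to0$. Following \cite{ZL}, we call $\lambda$ a \emph{dynamic bifurcation value} if there are nonempty compact invariant sets other than $\{0\}$ arbitrarily near $0$, for parameters arbitrarily near $\lambda$. For $\ve=0$ and smooth $g$, every eigenvalue of $-\Delta$ is such a value and has an unbounded branch \cite[Theorem 5.3]{ZL}.

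\begin{theorem}\label{t:dyn}
Let $\Omega$ be the domain of Theorem \ref{t:main}, and let $\ve\ne0$. There is $\lambda_\ve$ such that no $\lambda\geq\lambda_\ve$ is a dynamic bifurcation value of \eqref{e:heat}, and $h(\Phi_\lambda,0)=\overline0$ for all $\lambda\geq\lambda_\ve$.
\end{theorem}

\pf Replacing $u$ by $-u$, we may assume $\ve>0$. Choose $\lambda_\ve$ so that $(\lambda+\ve,\lambda-\ve)\in\cR$ for $\lambda\geq\lambda_\ve$, and fix such a $\lambda$.

We claim that, for $\lambda'$ near $\lambda$ and $0\leq t\leq1$, the equation $-\Delta u=\lambda'u+\ve|u|+tg(u)$ has no nonzero solution in a fixed closed ball $\mathcal B$ about $0$. Otherwise there are nonzero solutions $u_k\to0$ with $\lambda'_k\to\lambda$. The functions $u_k/\|u_k\|_2$ are bounded in $H^1_0(\Omega)$, so a subsequence converges in $L^2(\Omega)$. By dominated convergence $g(u_k)/\|u_k\|_2\to0$ in $L^2(\Omega)$. So the limit is a nonzero solution of \eqref{e:1.1} with $(a,b)=(\lambda+\ve,\lambda-\ve)$, contrary to Theorem \ref{t:main}.

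By Section \ref{s:conley}, $\{0\}$ is the maximal invariant set in $\mathcal B$ for all these parameters. Hence $\lambda$ is not a bifurcation value, and $h(\Phi_\lambda,0)$ may be computed with $g=0$. Now add a small constant $\sigma>0$ to the equation. The ball $\mathcal B$ remains isolating, and by Theorem \ref{t:main} it contains no equilibrium. Its maximal invariant set is therefore empty, and the index is $\overline0$. \eop

The Conley index also shows that the cusp in Theorem \ref{t:main} cannot be made essentially thinner.

\begin{theorem}\label{t:sharp}
For every bounded domain $X\subset\R^n$ there is $c>0$ with the following property. If $\beta$ is continuous on $[1,\infty)$ and $|\beta(b)|\leq c\,b^{1-n/2}$, then the curve $a=b+\beta(b)$ meets $\sF(X)$ in an unbounded set.
\end{theorem}

\pf The eigenvalues of $X$ satisfy $\lambda_k^{n/2}\geq c_1k$ for some $c_1>0$ \cite{LY}. So $\lambda_{k+1}^{n/2}-\lambda_k^{n/2}\geq c_1/2$ for infinitely many $k$. Hence there is $c>0$ such that
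$$\lambda_{k+1}-\lambda_k\geq4c\,\lambda_k^{1-n/2}$$
for infinitely many $k$. For these $k$, the point of the curve with $b=\lambda_k+2c\lambda_k^{1-n/2}$ lies in the square $(\lambda_k,\lambda_{k+1})^2$.

This square does not meet $\sF(X)$. Indeed, a solution of \eqref{e:1.1} satisfies $-\Delta u=Vu$ with $V$ between $a$ and $b$, and $-\Delta-V$ is invertible by the min-max principle.

Outside $\sF(X)$, the set $\{0\}$ is the only nonempty compact invariant set of $u_t-\Delta u=N_{a,b}(u)$. So its Conley index is constant along paths that avoid $\sF(X)$. On the square $(\lambda_k,\lambda_{k+1})^2$ it equals $\Sigma^k$, as on the diagonal. The index thus takes infinitely many values on every tail of the curve, and every tail meets $\sF(X)$. \eop

\section{Applications to Superlinear Elliptic Problems}

\subsection{Mathematical setting and the main result}

Let $\Omega$ be the domain of Theorem \ref{t:main}. We consider
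\begin{equation}\label{e:super}
-\Delta u=\lambda u+f(u)+\ve|u|+\sigma+h(x),\qquad u\in H^1_0(\Omega),
\end{equation}
where $\sigma\geq0$ is a constant, $h\in L^\infty(\Omega)$, and $f\in C^\infty(\R)$ is \emph{odd} and satisfies:
\begin{enumerate}
\item[$({\rm f}_1)$] $f(s)=s^3$ near $0$, and $|f'(s)|\leq C\log(2+|s|)$;
\item[$({\rm f}_2)$] $f(s)/s$ has a positive derivative on $(0,\infty)$ and tends to $\infty$.
\end{enumerate}
By $({\rm f}_1)$ and the usual bootstrap, weak solutions are bounded. When $\lambda=\ve=\sigma=0$ and $h=0$, Lusternik--Schnirelmann theory on the Nehari manifold gives an unbounded sequence of solutions; see \cite{SW}.

\begin{theorem}\label{t:super}
There is an odd function $f\in C^\infty(\R)$ satisfying $({\rm f}_1)$ and $({\rm f}_2)$ with the following property. For all $\ve>0$ and $R>0$ there is a constant $C(\ve,R)$ such that every solution of \eqref{e:super} with $|\lambda|\leq R$, $\|h\|_\infty\leq R$ and $\sigma\geq0$ satisfies
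$$\|u\|_\infty+\sigma\leq C(\ve,R).$$
\end{theorem}

Since $h$ is arbitrary, $|u|$ may be replaced by any function of $u$ that differs from it by a bounded amount. We give two examples before the proof.

\medskip
\noindent{\bf Example 6.1.} For every $\ve>0$ the solutions of $-\Delta u=\lambda u+f(u)+\ve\sqrt{1+u^2}$ are bounded, uniformly for bounded $\lambda$. In particular no branch of solutions can blow up at a finite value of $\lambda$.

\medskip
\noindent{\bf Example 6.2.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $g(s)=f(s)+\ve|s|\chi(|s|)$. By $({\rm f}_2)$, $g(s)/|s|$ is strictly increasing if $\ve>0$ is small. Also $g(0)=g'(0)=0$, and $g(-s)/g(s)\to-1$ as $s\to\infty$. By Theorem \ref{t:super}, the solutions of $-\Delta u=g(u)$ are bounded in $L^\infty(\Omega)$, so they form a compact subset of $H^1_0(\Omega)$. The equation $-\Delta u=g(u)+\sigma$ has no solution for large $\sigma$. This proves Proposition \ref{p:1.1}(2).

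\subsection{A stability estimate}

\begin{lemma}\label{l:stab}
For every compact set $\cK\subset\cR$ there is a constant $K$ such that
$$\|u\|_\infty+\sigma\leq K\|e\|_\infty$$
whenever $(a,b)\in\cK$, $\sigma\geq0$, $e\in L^\infty(\Omega)$, and $u\in H^1_0(\Omega)$ solves $-\Delta u=N_{a,b}(u)+\sigma+e$.
\end{lemma}

\pf Otherwise there are solutions with $\|u_k\|_\infty+\sigma_k=1$ and $\|e_k\|_\infty\to0$. They are bounded in $H^1_0(\Omega)$, so a subsequence converges in $L^p(\Omega)$ for every $p<\infty$. The Green operator maps $L^p(\Omega)$ boundedly into $L^\infty(\Omega)$ for $p>n/2$, so the convergence is uniform. The limit contradicts Theorem \ref{t:main}. \eop

\subsection{Proof of Theorem \ref{t:super}}

Choose $j_0\geq3$ so large that for all integers $j\geq j_0$ the set
$$\cK_j=\{(a,b):\ j/2\leq b\leq2j,\ \ j^{-1/4}\leq a-b\leq j^{1/2}\}$$
lies in $\cR$. Let $\Lambda_j\geq1$ be a constant for $\cK_j$ in Lemma \ref{l:stab}. Choose a smooth function $\varrho:\R\to(0,1]$ such that
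$$\varrho(t)\leq\frac1{8j\Lambda_j}\qquad\text{whenever }j\geq j_0\text{ and }t\geq j-1 .$$
Let $\tau$ be a smooth function on $[0,\infty)$ with $\tau(s)=s^2$ near $0$, $\tau'>0$ on $(0,\infty)$, $\tau(1)=1$, and
$$s\tau'(s)=\varrho(\tau(s))\qquad\text{for }s\geq1 .$$
Then $\tau(s)\to\infty$, and $\tau(s)\leq1+\log s$ for $s\geq1$. So $f(s)=\tau(|s|)s$ satisfies $({\rm f}_1)$ and $({\rm f}_2)$.

Let $u$ solve \eqref{e:super}, and put $M=\|u\|_\infty$. Suppose that $j\leq\tau(M)<j+1$, where $j\geq\max\{j_0,R\}$ is so large, in terms of $\ve$ and $R$, that
$$(a,b):=\big(\lambda+\tau(M)+\ve,\ \lambda+\tau(M)-\ve\big)\in\cK_j .$$
Define $M'\geq1$ by $\tau(M')=j-1$. On $[M',\infty)$ we have $s\tau'(s)\leq1/(8j\Lambda_j)$. Hence $\log(M/M')\geq8j\Lambda_j$, and so
\begin{equation}\label{e:MM}
1\leq M'\leq\frac M{8j\Lambda_j}.
\end{equation}
For $M'\leq s\leq M$ we have
$$s\big(\tau(M)-\tau(s)\big)\leq\frac{s\log(M/s)}{8j\Lambda_j}\leq\frac M{4\Lambda_j}.$$
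For $0\leq s\leq M'$ the left side is at most $(j+1)M'$, which is also at most $M/(4\Lambda_j)$ by \eqref{e:MM}. Therefore $-\Delta u=N_{a,b}(u)+\sigma+e$, where $e=f(u)-\tau(M)u+h$ satisfies $\|e\|_\infty\leq M/(4\Lambda_j)+R$. Lemma \ref{l:stab} and \eqref{e:MM} give
$$M\leq\frac M4+\Lambda_jR\leq\frac M4+\frac{RM}{8j}<M,$$
which is absurd.

So $\tau(M)$, and with it $M$, is bounded in terms of $\ve$ and $R$. Testing \eqref{e:super} with a fixed nonzero function $0\leq\varphi\in C_c^\infty(\Omega)$ then bounds $\sigma$. \eop

\begin{remark}
The growth of $f$ is limited by the constants $\Lambda_j$, which come from compactness arguments. Our method therefore gives no nonlinearity of power growth. It also uses the singular boundary point, where the cubes accumulate, and the assumption $n\geq3$, which keeps the pipes disjoint. We do not know whether Proposition \ref{p:1.1} can hold on a smooth domain or in the plane, or whether its second assertion can hold for an autonomous $g$ that satisfies the Ambrosetti--Rabinowitz condition.
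\end{remark}

\section{Appendix: Transmission through a Small Aperture}

\noindent{\bf Proof of Lemma \ref{l:hole}.}
Let $\vartheta$ be the Green potential, in the domain $\R^n\setminus W_1$, of the surface measure on $H_1$. It is continuous and bounded, positive off $W_1$, and zero on $W_1$. Put
$$\gamma=\int_{H_1}\vartheta\,dS>0,\qquad\vartheta_k(x)=r_k\vartheta(x/r_k).$$
Then $\int_{H_{r_k}}\vartheta_k\,dS=\gamma r_k^n$, and $\vartheta_k\to0$ uniformly. The distributional Laplacian of $x_n^\pm$ is the surface measure on $\{x_n=0\}$. Hence the two functions $x_n^\pm+\vartheta_k$ are harmonic off $W_{r_k}$ and vanish on $W_{r_k}$.

We use the following comparison. Let $Z$ be continuous on $\overline{B(0,s)}$ and vanish on $W_{r_k}$. Suppose that $|\Delta Z|\leq C_1$ off $W_{r_k}$, and that $|Z|\leq\kappa|x_n|$ on $\pa B(0,s)$. Then
\begin{equation}\label{e:barrier}
|Z|\leq(\kappa+C_1s)\big(|x_n|+2\vartheta_k\big)\qquad\text{in }B(0,s).
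\end{equation}
Indeed, the right side minus $C_1x_n^2/2$ has Laplacian $-C_1$ off $W_{r_k}$, vanishes on $W_{r_k}$, and is at least $\kappa|x_n|$ on $\pa B(0,s)$. So the maximum principle applies.

By Kato's inequality, $\Delta|u_k|\geq-C_0(|u_k|+1)$ off $W_{r_k}$. Since $|u_k|$ is continuous, nonnegative and zero on $W_{r_k}$, the inequality holds in all of $B$. The local estimate for subsolutions gives $|u_k|\leq C$ in $B(0,3R/2)$. Hence $|\Delta u_k|\leq C_1$ there, off $W_{r_k}$. Boundary estimates then bound $u_k$ in $C^{1,1/2}$ up to the plane, on each side and away from the origin. In particular $|u_k|\leq C|x_n|$ on $\pa B(0,R)$. By \eqref{e:barrier}, $|u_k|\leq C\vartheta_k$ on $H_{r_k}$, and so $\|\omega_k\|\leq Cr_k^n$.

Now let $u_k\to u$ in $L^1(B)$. Near the origin, each restriction $u|_{B^\pm}$ is bounded, has a bounded Laplacian, and vanishes on the punctured plane. After odd reflection the singularity at the origin is removable. So both restrictions are $C^{1,1/2}$ up to the plane, and
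$$|u-\beta^+x_n^+-\beta^-x_n^-|\leq Cs^{1/2}|x_n|\qquad\text{on }B(0,s),\quad s\leq R .$$
Fix $s$, and put
$$Z_k=u_k-\beta^+(x_n^++\vartheta_k)-\beta^-(x_n^-+\vartheta_k).$$
Near $\pa B(0,s)$ we have $u_k\to u$ and $\vartheta_k\to0$ in $C^1$ on each side of the plane, and all these functions vanish on the plane. Therefore $|Z_k|\leq2Cs^{1/2}|x_n|$ on $\pa B(0,s)$ for large $k$. By \eqref{e:barrier},
$$|u_k-(\beta^++\beta^-)\vartheta_k|\leq2\big(2Cs^{1/2}+C_1s\big)\vartheta_k\qquad\text{on }H_{r_k}.$$
Since $s$ is arbitrary, $r_k^{-n}\omega_k$ and $(\beta^++\beta^-)r_k^{-n}\vartheta_k\,dS|_{H_{r_k}}$ differ by a measure whose total variation tends to zero. The second of these tends to $\gamma(\beta^++\beta^-)\delta_0$. \eop

\end{document}
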